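\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Unbounded Gain in Quantum Degeneracy by Heating a Superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two vessels of a uniform superfluid gas joined by a superleak, one of which is heated. Papoular \textit{et al.} predicted that atoms flow into the colder vessel and lower its entropy per particle. In the Bose gas that they considered, this reduction cannot exceed a factor of two. We show that it becomes arbitrarily large, with no moving wall and no loss of atoms, if thermal atoms can occupy internal levels which repel the condensate more strongly than it repels itself. The factor is then $\kappa(na^3)^{-1/6}$, where $na^3$ is the gas parameter. The exponent is optimal, and the least upper bound on $\kappa$ for a gas which stays uniform is $0.293$. The factor also diverges in a Fermi gas at a narrow Feshbach resonance. Both results are derived from the many--body Hamiltonian in the weak--coupling limit.
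\end{abstract}

\maketitle

A temperature difference across a superleak sets a superfluid in motion. In Helium this produces the fountain effect \cite{allen}, whose analog in atomic condensates was studied in Refs.~\cite{marques,karpiuk}. Papoular, Ferrari, Pitaevskii and Stringari \cite{pfps} found that a dilute gas held in closed vessels flows from hot to cold. Because of this ``negative flow'', heating one vessel makes the other more degenerate. The underlying rise of the chemical potential with temperature has since been measured in a Bose gas \cite{mordini}. Atomic superleaks have been proposed \cite{pps} and, recently, realized \cite{yang}.

Here we ask how large this increase in degeneracy can be. We measure it by the gain $G$, the factor by which the entropy per particle of the colder vessel is divided. For the Bose gas of Ref.~\cite{pfps} one has $G<2$, and the effect found there for the unitary Fermi gas is weaker. Larger gains required displacing the wall between the vessels. We show that heating alone is enough. For a Bose gas with thermally populated internal levels, we obtain
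\begin{equation}\label{eq:main}
\begin{gathered}
G\simeq\kappa\,(na^3)^{-1/6},\\
\sup\kappa=\sqrt{\frac{3}{10}}
\left[\frac{2}{5\,\zeta(3/2)}\right]^{1/3}\approx0.293 ,
\end{gathered}
\end{equation}
where $n$ is the initial density and $a$ is the scattering length of the condensed atoms. The symbol $\simeq$ means that the ratio of the two sides tends to $1$ in the limit specified below. We also obtain an unbounded gain in a Fermi gas.

Excited internal levels have been used before to cool condensates, by storing entropy in atoms which are then discarded \cite{olf,naylor}. The purification achieved in Ref.~\cite{yang} also removes atoms. In the present mechanism all atoms are kept, and the excited ones act as a piston on the condensate.

We keep the setting of Ref.~\cite{pfps} and use units in which $\hbar=k_B=2m=1$. Two compartments, $L$ and $R$, have fixed volumes and contain the same gas at density $n$ and temperature $T_0$. They communicate through an ideal superleak, which transmits atoms but no entropy. Compartment $R$ is slowly heated to $T_R>T_0$. For $V_R/V_L\to\infty$, the final state of $L$ obeys
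\begin{equation}\label{eq:final}
\mu(n_L,T_L)=\mu(n,T_R),\quad s(n_L,T_L)=s(n,T_0),
\end{equation}
where $s$ is the entropy density. Hence $G=n_L/n$.

For a structureless Bose gas, Ref.~\cite{pfps} uses the Hartree--Fock result $\mu=g(n+n_T)$, with $g=8\pi a$ and $n_T=\zeta(3/2)(T/4\pi)^{3/2}$. The entropy density depends only on $T$. Equation~(\ref{eq:final}) then gives
\begin{equation}\label{eq:two}
G=1+\frac{n_T(T_R)-n_T(T_0)}{n}<2 ,
\end{equation}
because $R$ must remain condensed. This ceiling is not an artifact: the Hartree--Fock free energy is asymptotically exact for a dilute gas \cite{seiringer,yin}. It arises because a thermal atom repels the condensate only twice as strongly as a condensed atom does.

To exceed it, we consider condensates whose self--interaction is of order $\epsilon^2$, and whose interaction with a second, uncondensed gas is of order $\epsilon\ll1$. We write $\mu=\bar\mu+\epsilon\nu$, with $\bar\mu$ fixed. The pressure $p$ is defined with periodic boundary conditions, and the limit $V\to\infty$ is taken before $\epsilon\to0$ (along a subsequence if necessary). We let $\epsilon n\to x_0\ge0$ at fixed $T_0$ and $T_R$.

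For each of our two gases we shall prove the following properties.

(i) For all $\nu$, and all $T$ up to slightly above $T_R$,
\begin{equation}\label{eq:P}
p\to P(\nu,T)=p_0(T)+\max_{x\ge0}\,[\nu x-\Phi(x,T)] .
\end{equation}
Here $p_0\propto T^{5/2}$. The function $\Phi$ is smooth, its partial derivatives satisfy
\begin{equation}\label{eq:signs}
\Phi_{xx}>0,\quad \Phi_{xT}>0,\quad \Phi_T\le0,\quad \Phi_{TT}\le0 ,
\end{equation}
and $\Phi_x\to\infty$ as $x\to\infty$.

(ii) For fixed $T\le T_R$ and $\nu<\nu_*(T)\equiv\Phi_x(0,T)$, the density is smaller than $n$ once $\epsilon$ is small enough.

These properties determine the final state. The pressure is convex in $(\nu,T)$ and $P$ is continuously differentiable, so the first derivatives of $p$ converge locally uniformly. Thus $\epsilon$ times the density tends to the maximizer $x$ in Eq.~(\ref{eq:P}), and $s$ tends to $P_T=\Sigma(x,T)\equiv p_0'-\Phi_T$.

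At density $n$ we must have $\nu\to\Phi_x(x_0,T)$. Indeed, any larger fixed $\nu$ gives too high a density. Any smaller one gives too low a density, by (i) if $x_0>0$ and by (ii) if $x_0=0$. Equation~(\ref{eq:final}) therefore becomes
\begin{equation}\label{eq:limit}
\Phi_x(x_L,\tau)=\Phi_x(x_0,T_R),\quad
\Sigma(x_L,\tau)=\Sigma(x_0,T_0).
\end{equation}

To solve it, fix $\nu=\Phi_x(x_0,T_R)$. Then $P_T$ is strictly increasing in $T$, and at $T_R$ it exceeds $\Sigma(x_0,T_0)$. For $T<T_R$ the maximizer is larger than $x_0$, since $\Phi_{xT}>0$. As $\Sigma_x=-\Phi_{xT}<0$, it follows that $P_T<\Sigma(x_0,T_0)$ at $T_0$. Hence Eq.~(\ref{eq:limit}) has a unique solution, and the convergence of the derivatives gives
\begin{equation}\label{eq:gain}
T_L\to\tau\in(T_0,T_R),\qquad
G\simeq\frac{x_L}{\epsilon n},\qquad x_L>x_0 .
\end{equation}
The flow is always negative. If $x_0=0$, the gain diverges for \textit{every} $T_R>T_0$. Since $T_L$ stays bounded, the reduced temperature $T_L/n_L^{2/3}$ drops by a factor of order $G^{2/3}$. Note also that $p_0'(\tau)\le\Sigma(x_0,T_0)$, so that $\tau\to0$ when $T_0\to0$ in both gases below.

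We prove (i) and (ii) by bounding $p$ from both sides. Lower bounds come from trial states. For upper bounds, we split the system into two parts, $H-\mu N=H_A+H_B+H_{AB}$, and perform a measurement on $A$ in the Gibbs state $\rho$. The outcome $z$ leaves $B$ in a state $\rho_z$. A local operation cannot increase the mutual information \cite{lindblad}, so $S(\rho)\le S(\rho_A)+\overline{S(\rho_z)}$, where the bar is the average over outcomes. Suppose that $\langle H_{AB}\rangle=\overline{\mathrm{Tr}\,h_z\rho_z}$ for some operators $h_z$ acting on $B$. The Gibbs variational principle for $B$ then yields
\begin{equation}\label{eq:measure}
pV\le TS(\rho_A)-\langle H_A\rangle
+T\,\overline{\ln\mathrm{Tr}_B\,e^{-(H_B+h_z)/T}} .
\end{equation}
Below, $C$ denotes constants independent of $\epsilon$ and $V$.

\textbf{Bose gases with internal levels.}
Each atom has a ground level $0$ and $d\ge1$ excited levels with energies $E_j>0$. The populations are free to equilibrate, as in a gas with free magnetization \cite{pasquiou}, so all levels share the chemical potential $\mu=\epsilon\nu$. Atoms in levels $i$ and $j$ interact through the potential $g_{ij}w(\mathbf r)$, with
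\begin{equation}\label{eq:couplings}
g_{00}=\epsilon^2,\quad g_{0j}=\epsilon\gamma_j>0,\quad
g_{ij}=\epsilon\gamma_{ij}\ge0
\end{equation}
for $i,j\ge1$. The function $w\ge0$ is continuous, radial and of finite range. Its Fourier transform obeys $0\le\hat w\le\hat w(0)=1$. All interactions are thus repulsive, and $8\pi a\simeq\epsilon^2$.

We introduce the ideal--gas pressure
\[
p_{\rm id}(E)=T\,(T/4\pi)^{3/2}\,\mathrm{Li}_{5/2}(e^{-E/T}),
\]
together with $n_{\rm id}=-p_{\rm id}'$, $\chi_{\rm id}=p_{\rm id}''$ and $n_{\rm ex}=\sum_jn_{\rm id}(E_j)$. We keep $n$ fixed, so that $x_0=0$, and assume that at $T=T_R$
\begin{equation}\label{eq:cond}
n>n_T+n_{\rm ex},\qquad
\theta\equiv\sum_j\gamma_j^2\chi_{\rm id}(E_j)<1 .
\end{equation}
The first condition places $R$ below the condensation temperature of the ideal gas. The second is the usual condition against demixing \cite{viverit}. Both then hold at all lower temperatures.

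We claim that (i) and (ii) hold with $p_0=p_{\rm id}(0)$ and
\begin{equation}\label{eq:PhiB}
\Phi=\frac{x^2}{2}-Q(x),\quad
Q(x)=\sum_jp_{\rm id}(E_j+\gamma_jx).
\end{equation}
This function satisfies Eq.~(\ref{eq:signs}). In particular, $\Phi_{xx}\ge1-\theta$ for $T\le T_R$, and $\Phi_x=x+\sum_j\gamma_jn_{\rm id}(E_j+\gamma_jx)$ increases with $T$.

Consider first the excited atoms alone. Their grand--canonical Hamiltonian is $K+\epsilon Y$. Here $K$ contains their kinetic and internal energies, and $\epsilon Y$ is their mutual interaction minus $\mu$ times their number. The pressure $u(t)$ of $K+tY$ is convex and finite for small $t\ge0$. The variational principle gives $u(t)\ge u(0)-Ct$. It therefore has a finite right derivative at $0$:
\begin{equation}\label{eq:u}
u(t)=Q(0)+u_1t+o(t).
\end{equation}
This holds for all $E_j>0$. By convexity in $E_j$, the density in level $j$ tends to $n_{\rm id}(E_j)$ as $t\to0$. Since $t^{-1}\partial_\nu u$ is the total excited density, integration over $\nu$ gives $u_1=\nu n_{\rm ex}+\text{const}$.

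For the lower bound on $p$ we use product states. Level $0$ is in the Gibbs state of an ideal gas with chemical potential $0^-$, displaced by a uniform coherent field of density $x/\epsilon$. By Wick's theorem, its interaction energy density is at most $x^2/2+2\epsilon xn_T+\epsilon^2n_T^2$. Taking the excited atoms as ideal gases with energies $E_j+\gamma_jx$, we find
\begin{equation}\label{eq:lowB1}
p\ge p_0+\nu x-\Phi(x,T)-O(\epsilon).
\end{equation}
Taking instead $x=0$ and the Gibbs state of $K+\epsilon Y$, and using $\nu_*=\sum_j\gamma_jn_{\rm id}(E_j)$, we find
\begin{equation}\label{eq:lowB2}
p\ge p_0+Q(0)+\epsilon\,[u_1-(\nu_*-\nu)n_T]+o(\epsilon).
\end{equation}

For the upper bound, let $A$ consist of the $N_0$ atoms in level $0$, and measure their positions $\mathbf r_l$. Level $j$ then feels the potential $\gamma_jU$, where $U(\mathbf r)=\epsilon\sum_lw(\mathbf r-\mathbf r_l)\ge0$ and $\int U=\epsilon N_0$. Since $\hat w\ge\hat w^2$,
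\begin{equation}\label{eq:onsager}
\epsilon^2\sum_{l<l'}w(\mathbf r_l-\mathbf r_{l'})
\ge\frac12\int\left[U^2-\epsilon w(0)U\right].
\end{equation}

For $0<\delta<1$ we write the Hamiltonian of the excited atoms as
\[
\delta\left(K+\frac{\epsilon}{\delta}Y\right)
+(1-\delta)\left(K+\frac{h_z}{1-\delta}\right)
\]
and use the convexity of $H\mapsto\ln\mathrm{Tr}\,e^{-H/T}$. The second bracket describes ideal gases. For a one--body Hamiltonian $h$, such a gas has $\ln Z=\sum_{l\ge1}l^{-1}\mathrm{tr}\,e^{-lh/T}$. The Golden--Thompson inequality $\mathrm{tr}\,e^{h_1+h_2}\le\mathrm{tr}\,e^{h_1}e^{h_2}$ \cite{gt} bounds each term by its local--density value. Thus, up to $o(V)$,
\begin{multline}\label{eq:GT}
T\ln\mathrm{Tr}_B\,e^{-(K+\epsilon Y+h_z)/T}\\
\le\delta V u(\epsilon/\delta)
+(1-\delta)\int Q\!\left(\frac{U}{1-\delta}\right).
\end{multline}

We insert Eqs.~(\ref{eq:onsager}) and (\ref{eq:GT}) into Eq.~(\ref{eq:measure}), and add and subtract $\epsilon\alpha N_0=\alpha\int U$, with $\alpha>0$. The entropy and kinetic energy of $A$, together with $\epsilon\alpha N_0$, contribute at most $Vp_{\rm id}(\epsilon\alpha)$. Maximizing the remaining integrand over the value $x$ of $U(\mathbf r)$ gives
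\begin{multline}\label{eq:upB}
p\le p_{\rm id}(\epsilon\alpha)+\delta\,u(\epsilon/\delta)\\
+\max_{x\ge0}\left[\tilde\nu x-\frac{x^2}{2}
+(1-\delta)\,Q\!\left(\frac{x}{1-\delta}\right)\right],
\end{multline}
where $\tilde\nu=\nu+\alpha+\epsilon w(0)/2$. Letting $\epsilon\to0$ and then $\alpha,\delta\to0$, we match Eq.~(\ref{eq:lowB1}). This proves (i).

If $\nu<\nu_*$, we choose instead $\delta=1-\theta$, and $\alpha$ such that $\tilde\nu=\nu_*$. The square bracket in Eq.~(\ref{eq:upB}) is then concave, with zero slope at $x=0$, so its maximum is $(1-\delta)Q(0)$. Moreover, $p_{\rm id}(\epsilon\alpha)=p_0-\epsilon\alpha n_T+o(\epsilon)$. Using Eq.~(\ref{eq:u}), we see that Eq.~(\ref{eq:lowB2}) is an equality. The convex function $[p-p_0-Q(0)]/\epsilon$ of $\nu$ thus tends to a straight line with slope $n_T+n_{\rm ex}$. Its derivative, which is the density, tends to $n_T+n_{\rm ex}<n$. This proves (ii).

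Equation~(\ref{eq:gain}) now yields the first line of Eq.~(\ref{eq:main}), with
\begin{equation}\label{eq:kappa}
\kappa=\frac{x_L}{\sqrt{8\pi}\,n^{5/6}}>0 .
\end{equation}

We next optimize this prefactor. Since $\Phi_x>x$, Eq.~(\ref{eq:limit}) gives $x_L<\nu_*(T_R)$, with equality in the limit $T_0\to0$. The Cauchy--Schwarz inequality and $n_{\rm id}<T\chi_{\rm id}$ give, at $T=T_R$,
\begin{equation}\label{eq:CS}
\nu_*^2\le\theta\sum_j\frac{n_{\rm id}(E_j)^2}{\chi_{\rm id}(E_j)}
<T_R\,n_{\rm ex}<nT_c\,y\,(1-y^{3/2}).
\end{equation}
Here $T_c=4\pi[n/\zeta(3/2)]^{2/3}$ and $y=T_R/T_c$. The right--hand side is largest for $y^{3/2}=2/5$. Inserting this value into Eq.~(\ref{eq:kappa}), we obtain the constant in Eq.~(\ref{eq:main}).

This constant is approached by taking $d$ identical excited levels and $y^{3/2}=2/5$. We choose their energy so that $n_{\rm ex}$ is just below $3n/5$, and their coupling so that $\theta$ is just below $1$. As $d\to\infty$ each level becomes nondegenerate, $n_{\rm id}/\chi_{\rm id}\to T_R$, and every step in Eq.~(\ref{eq:CS}) is saturated. This completes the derivation of Eq.~(\ref{eq:main}).

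A single excited level already gives a comparable prefactor. For $T_0\to0$, and at the edge of the region (\ref{eq:cond}),
\begin{equation}\label{eq:one}
\kappa^2=\frac{\mathrm{Li}_{3/2}^2}
{2\,\mathrm{Li}_{1/2}\,[\zeta(3/2)+\mathrm{Li}_{3/2}]^{5/3}} ,
\end{equation}
the polylogarithms being evaluated at $e^{-E_1/T_R}$. For $E_1=T_R\ln2$ this gives $\kappa\approx0.185$.

The exponent $1/6$ cannot be improved by other repulsive interactions, even if the gas is allowed to demix. To see this, keep $n$, $T_R$, the levels and the potential $\epsilon^2w$ within level $0$. Let all other interactions be arbitrary nonnegative potentials, which may depend on $\epsilon$.

A coherent state of level $0$ gives $p\ge\nu^2/2$ for $\nu>0$. The free--energy density $f$ is at least that of the ideal gas, so in compartment $R$
\[
p=\mu n-f\le\epsilon\nu n+p_0+Q(0).
\]
Hence $\nu$ stays below a constant $\nu_1$. Dropping all interactions which involve excited atoms can only raise the pressure, so Eq.~(\ref{eq:upB}) gives $p(\nu_1+1,T_L)\le C$ for every $T_L\le T_R$. Convexity and $p\ge0$ then imply
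\[
\epsilon n_L\le p(\nu_1+1,T_L)-p(\nu_1,T_L)\le C ,
\]
that is, $G\le C(na^3)^{-1/6}$. Physically, the pressure $gn_L^2/2$ of the cold condensate cannot exceed that of the hot gas, which is at most of order $nT_c$. The present mechanism reaches this scale, whereas in a structureless gas the pressure of the condensate stays of order $gn^2$.

\textbf{Resonant Fermi gases.}
The same hierarchy of couplings arises naturally at a narrow Feshbach resonance. The condensate consists of closed--channel molecules $b$, which interact only through the atoms $c$. We use the standard two--channel model \cite{gr},
\begin{multline}\label{eq:HF}
H-\mu N=\sum_{\mathbf k\sigma}(k^2-\mu)\,
c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}\\
+\sum_{\mathbf q}\left[\frac{q^2}{2}+2\epsilon(I_\Lambda-\nu)\right]
b^\dagger_{\mathbf q}b_{\mathbf q}\\
+\sqrt{\frac{2\epsilon}{V}}\sum_{\mathbf k\mathbf k'}
\left(b_{\mathbf k+\mathbf k'}c^\dagger_{\mathbf k\uparrow}
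c^\dagger_{\mathbf k'\downarrow}+\text{h.c.}\right).
\end{multline}
Here $\epsilon=8\pi/R^*$, where $R^*$ is the resonance length, and $2\bar\mu$ is the detuning, which may have either sign. Atomic momenta are restricted to $k<\Lambda$. The constant $I_\Lambda=\int_{k<\Lambda}1/(2k^2)$ renormalizes the detuning, all momentum integrals carrying the measure $d^3k/(2\pi)^3$.

We take $\Lambda\propto\epsilon^{-\beta}$ with $0<\beta<1$, and assume $n/(\Lambda T_R)\to\infty$. For $\beta>1/3$, the range $1/\Lambda$ is much smaller than the interparticle distance in both compartments.

We claim that (i) and (ii) hold with $p_0=2^{3/2}p_{\rm id}(0)$ and $\Phi=\Phi^{\infty}$, where
\begin{equation}\label{eq:PhiF}
\begin{gathered}
\Phi^{\Lambda}(x,T)=\int_{k<\Lambda}
\left[\omega(\xi_k,x)+\frac{x}{2k^2}\right],\\
\omega(\xi,x)=\xi-2T\ln\left[2\cosh\frac{\sqrt{\xi^2+x}}{2T}\right],
\end{gathered}
\end{equation}
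and $\xi_k=k^2-\bar\mu$. This is the known mean--field potential for a gap $\Delta=\sqrt x$ \cite{gr}. We need to control its error well enough to obtain (ii). With $\mathcal E_k=(\xi_k^2+x)^{1/2}$,
\begin{equation}\label{eq:gap}
\Phi_x=\int\left[\frac1{2k^2}
-\frac{\tanh(\mathcal E_k/2T)}{2\mathcal E_k}\right].
\end{equation}
This expression increases with $T$, and it increases without bound with $x$. Also, $-\Phi_T$ is the quasiparticle entropy. Hence Eq.~(\ref{eq:signs}) holds for every detuning.

As a trial state we take a saturated ideal gas of molecules with a coherent field of density $x/2\epsilon$, times the thermal BCS state with gap $\sqrt x$. The thermal molecules cost an extra energy of order $\epsilon I_\Lambda$, and we find
\begin{equation}\label{eq:lowF}
p\ge p_0+\nu x-\Phi^\Lambda(x,T)-O(\epsilon\Lambda).
\end{equation}

For the upper bound we first eliminate the fast atoms, those with $k\ge M\equiv\Lambda^{1/4}$, by the standard device of completing a square. The part of the coupling which involves them is $\sum_{k\ge M,\sigma}c^\dagger_{\mathbf k\sigma}F_{\mathbf k\sigma}+\text{h.c.}$, where
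\[
F_{\mathbf k\sigma}=\pm\sqrt{\frac{2\epsilon}{V}}
\sum_{\mathbf k'}\vartheta_{k'}\,
b_{\mathbf k+\mathbf k'}\,c^\dagger_{\mathbf k',-\sigma}.
\]
The sign is that of the spin $\sigma$, and $\vartheta_{k'}$ equals $1$ for slow atoms and $1/2$ for fast ones. Let $e_k=k^2-\mu-k^{1/2}$, which exceeds $k^2/2$ for fast atoms. For each fast mode,
\[
e_kc^\dagger c+c^\dagger F+F^\dagger c
\ge-\frac{F^\dagger F}{e_k}\ge-\frac{\{F^\dagger,F\}}{e_k},
\]
and the anticommutator is
\[
\frac{2\epsilon}{V}\sum_{\mathbf k'}\vartheta_{k'}^2
\left(b^\dagger_{\mathbf k+\mathbf k'}b_{\mathbf k+\mathbf k'}
+c^\dagger_{\mathbf k',-\sigma}c_{\mathbf k',-\sigma}\right).
\]

After summation over $\mathbf k$ and $\sigma$, the energy of each atom is lowered by at most $C\epsilon\Lambda$. That of a molecule is lowered by
\[
4\epsilon\int_{M\le k<\Lambda}
\frac{\vartheta^2_{|\mathbf q-\mathbf k|}}{e_k}
\le2\epsilon\left(I_\Lambda-I_M+CM^{-1/2}+Cq\right).
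\]
The last term comes from the region $k\ge M$, $|\mathbf k-\mathbf q|<M$, whose volume is at most $\pi M^2q$. Since $2q\le M^{-1/2}+M^{1/2}q^2$, we may replace the molecular energy by its lower bound
\begin{equation}\label{eq:mol}
(1-C\epsilon M^{1/2})\frac{q^2}{2}
+2\epsilon\,(I_M-\nu-CM^{-1/2}).
\end{equation}
The fast atoms are now free, with energy $k^{1/2}-C\epsilon\Lambda$. Their pressure is smaller than any power of $\epsilon$. The slow atoms have energy $\xi_k'=\xi_k-C\epsilon\Lambda$, and are coupled only to molecules with $q<2M$.

We apply Eq.~(\ref{eq:measure}) to this reduced Hamiltonian, measuring these molecular modes in the coherent--state basis. The coupling is linear in $b_{\mathbf q}$, so $h_z$ is obtained by replacing $b_{\mathbf q}$ with the outcome $z_{\mathbf q}$. Moreover, $\overline{|z_{\mathbf q}|^2}=\langle b_{\mathbf q}^\dagger b_{\mathbf q}\rangle+1$. If $n_b$ is the density of molecules, the quantity $X=(2\epsilon/V)\sum_{\mathbf q}|z_{\mathbf q}|^2$ therefore obeys
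\[
\overline X\le x\equiv2\epsilon\,(n_b+CM^3).
\]

For given $z$, the slow atoms are described by a traceless Bogoliubov--de Gennes matrix $\mathcal H$. Their grand potential is
\[
\sum_{k<M}\xi_k'-T\,\mathrm{tr}\ln[2\cosh(\mathcal H/2T)].
\]
In the plane--wave basis, the diagonal entries of $\mathcal H^2$ are at most $\xi_k'^2+X$. The function $y\mapsto\ln\cosh\sqrt y$ is concave and increasing, so this grand potential is at least $\sum_{k<M}\omega(\xi_k',X)$. By Jensen's inequality, its average is at least $\sum_{k<M}\omega(\xi'_k,x)$.

Replacing $\xi_k'$ with $\xi_k$ costs at most $C\epsilon\Lambda(1+x)V$. Indeed, $0\le\partial_\xi\omega\le2$, and $\partial_\xi\omega\le x/(2\xi^2)+2e^{-\xi/T}$ for $\xi>0$. It remains to add the molecules. Their entropy, the first term of Eq.~(\ref{eq:mol}), and a gap $\epsilon M^{-1/2}$ borrowed from its second term contribute at most $p_0+C\epsilon M^{1/2}$ to the pressure. Using $I_MM^3\le C\Lambda$, we arrive at
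\begin{equation}\label{eq:upF}
p\le p_0+\sup_{x\ge0}\left[(\nu+\eta)x-\Phi^M(x,T)\right]+C\epsilon\Lambda,
\end{equation}
where $\eta=C(M^{-1/2}+\epsilon\Lambda)\to0$.

The convex functions $\Phi^M$ and $\Phi^\Lambda$ converge to $\Phi$, together with their $x$ derivatives. Equations (\ref{eq:lowF}) and (\ref{eq:upF}) therefore prove (i). For $\nu<\nu_*$ and small $\epsilon$, the supremum lies at $x=0$, where the cutoffs have an exponentially small effect. Then $p=p_0-\Phi(0,T)+O(\epsilon\Lambda)$. For $\nu<\nu'<\nu_*$, convexity bounds the density by
\[
\frac{p(\nu',T)-p(\nu,T)}{\epsilon\,(\nu'-\nu)}=O(\Lambda)\ll n ,
\]
which proves (ii).

We write $n=k_F^3/3\pi^2$, $T_F=k_F^2$ and $\Delta_L=\sqrt{x_L}$. Equation~(\ref{eq:gain}) becomes
\begin{equation}\label{eq:GF}
G\simeq\frac{3\pi}{8}\left(\frac{\Delta_L}{T_F}\right)^2k_FR^* .
\end{equation}
The flow is negative on both sides of the resonance. The gain diverges when $x_0=0$, that is, when $(T_R/T_F)^2k_FR^*\to\infty$. If in addition $T_0\to0$, Eq.~(\ref{eq:limit}) reads $\Phi_x(\Delta_L^2,0)=\Phi_x(0,T_R)$. The cold compartment then acquires the zero--temperature gap of a BCS superfluid whose critical temperature is $T_R$.

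For $\bar\mu=0$, where the scattering length is infinite, both integrals can be evaluated in closed form:
\begin{equation}
\begin{gathered}
\frac{\Delta_L}{T_R}=
\left[\frac{\pi(1-\sqrt2)\,\zeta(1/2)}{\Gamma(3/4)^2}\right]^2\approx1.60,\\
G\approx3.02\,(T_R/T_F)^2\,k_FR^* .
\end{gathered}
\end{equation}
The weakness of the effect in the unitary gas \cite{pfps} is thus not a general property of Fermi superfluids.

We close with the scope of these results and their possible realization. As in Ref.~\cite{pfps}, superflow through an ideal superleak is an assumption, expressed by Eq.~(\ref{eq:final}). We have not derived it microscopically. The Bose result is proved for weak potentials whose range is arbitrarily short but fixed, and we have not proved its extension to hard cores. The Fermi result neglects background scattering and requires $T_R\ll T_F$.

The hot compartment need not be infinite. For $x_0=0$, its value of $\nu$ tends to $\nu_*(T_R)$ as long as its density satisfies (ii), so a ratio $V_R/V_L$ of order $G$ is sufficient.

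For an order of magnitude, suppose that only the scattering lengths matter, as is usual for cold atoms. Take $n=10^{13}\,\mathrm{cm^{-3}}$, and tune $a$ to one Bohr radius near a zero crossing. The example below Eq.~(\ref{eq:one}) then gives the leading--order estimate $G\approx17$, for an interlevel scattering length of about $90$ Bohr radii. A weak detuned radio--frequency field could set $E_1$ and allow the two levels to equilibrate. How this equilibration competes with three--body losses, and with the heat leak of a real superleak, remains to be studied.

\end{document}
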